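\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\kind}{\boldsymbol{k}_{\mathrm{ind}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rind}{\mathbb{R}_{\mathrm{ind}}}
\newcommand{\Si}{\Sigma_{\mathrm{i}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Projections of standard part sets\\ in o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be an o-minimal field with a proper convex subring $V$, and let $\kind$ be the residue field equipped with the standard parts of the sets definable in $R$. Ma\v{r}\'{i}kov\'{a} proved that if $(R,V)$ satisfies a first-order scheme $\Si$, then the sets definable in $\kind$ are the finite unions of differences of standard parts, so that $\kind$ is o-minimal. We give a short proof that uses no cells and no induction on dimension. Its only input from o-minimality is that definable sets have suprema and that $R$ lacks the independence property. Good cell decomposition and the description of the closed definable sets follow as consequences.
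\end{abstract}

\section{Introduction}

We fix an o-minimal expansion $R$ of a real closed field and a convex subring $V\neq R$. The maximal ideal of $V$ is $\ma$, its ordered residue field is $\bk$, and $\st\colon V\to\bk$ is the residue map, which we apply to tuples coordinatewise. Without qualification, ``definable'' refers to $R$ and allows parameters. The \emph{standard part} of a set $X\subseteq R^n$ is $\st X:=\st(X\cap V^n)$. Adding the standard parts of all definable sets to the ordered field $\bk$ gives the structure $\kind$.

One would like to know when $\kind$ is o-minimal, and how far its definable sets are from being standard parts themselves. Work on this goes back to the quantifier elimination of Cherlin and Dickmann \cite{chd} for pure real closed fields $R$. Van den Dries and Lewenberg \cite{tconv,tconvex} treated the case of a $T$-convex subring. For arbitrary $V$, weak o-minimality of $\kind$ follows from a theorem of Baisalov and Poizat \cite{bp}. Ma\v{r}\'{i}kov\'{a} described the definable sets of $\kind$, first in \cite{st} for sufficiently saturated $R$ with $V$ the convex hull of $\mathbb{Q}$, and then in \cite{source} under the following condition. Here $I=[-1,1]\subseteq R$ and $X(r)=\{x:(r,x)\in X\}$.

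\begin{itemize}
\item[($\Si$)] For every $n$ and every definable $X\subseteq I^{1+n}$ with $X(r)\subseteq X(s)$ whenever $r\le s$ in $I$, the set $\st X(\epsilon)$ is the same for all sufficiently large $\epsilon\in\ma^{>0}$.
\end{itemize}

\noindent
We give a new proof of the main theorem of \cite{source}.

\begin{theorem}[Ma\v{r}\'{i}kov\'{a}]\label{main}
Assume $(R,V)\models\Si$. A subset of $\bk^n$ is definable in $\kind$ if and only if it is a finite union of sets $\st X\setminus\st Y$ with $X,Y\subseteq R^n$ definable. In particular, $\kind$ is o-minimal.
\end{theorem}

\noindent
Later work showed that $\Si$ is also necessary \cite{jalou}, and that it is equivalent to o-minimality of $\kind$ \cite{ax}. None of these results is used below.

\medskip\noindent{\bf Projections.}
The difficulty in Theorem~\ref{main} is to show that the projection $U$ of a set $\st X\setminus\st Y$ is a finite union of sets of this kind. The only earlier proof known to us is that of \cite{st,source}. It introduces good cells and proves a decomposition theorem for them by a simultaneous induction on dimension. This requires a lemma on boxes, control of the places where partial derivatives are infinite, and separate arguments over non-open cells.

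We approximate $U$ instead by members of a single definable family with two infinitesimal parameters. Each parameter is chosen by an application of $\Si$. Since $R$ lacks the independence property, boundedly many successive approximations have an empty boolean combination, and this yields an explicit formula for $U$. Section~2 contains the whole proof.

The idea of turning a bound on independence into a finite boolean combination of closed sets is not ours. Lemma~\ref{criterion} is modelled on the alternation argument by which Hrushovski and Pillay \cite[Section 2]{hp} prove that invariant types in NIP theories are strongly Borel definable. A related argument gives the honest definitions of Chernikov and Simon \cite{cs}. For other topological consequences of NIP and NTP$_2$, see Walsberg \cite{wa} and And\'{u}jar Guerrero \cite{ag}. What is specific to our proof is the notion of approximation in Definition~\ref{approx} and its verification in Lemma~\ref{projection}. The routine Lemmas~\ref{basic}, \ref{stable} and \ref{intersection} are essentially in \cite{source}, and we include their proofs.

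\medskip\noindent{\bf Good cell decomposition.}
Nothing is lost by avoiding good cells. In Section~3 we deduce from Theorem~\ref{main} that every closed $\kind$-definable set is a standard part. Van den Dries and Ma\v{r}\'{i}kov\'{a} \cite{jalou} obtained this from $\Si$ by means of a triangulation theorem; here it takes one paragraph. It follows that \emph{every} cell of $\kind$ is good, and we recover the good cell decomposition theorem of \cite{source}.

\medskip\noindent{\bf Traces.}
When $R$ is $\omega$-saturated and $V$ is the convex hull of $\mathbb{Q}$, it is also shown in \cite{source} that the standard part of any set definable in $(R,V)$ is definable in $\kind$. Section~4 derives this from the same Lemma~\ref{criterion}.

\medskip\noindent{\bf Preliminaries.}
Our reference for o-minimality is \cite{lou}. We use the maximum norm $|x|$ on $R^n$ and on $\bk^n$. For definable $Y\subseteq R^n$ we set $d(x,Y):=\inf\{|x-y|:y\in Y\}$, with $d(x,\emptyset)=+\infty$. The notation $t>\ma$ means that $t$ exceeds every element of $\ma$, and likewise for $t>V$. For $U\subseteq\bk^n$ put $U^h:=\st^{-1}(U)\subseteq V^n$. The graph of $f$ is $\Gamma f$. The maps $p\colon R^{n+1}\to R^n$ and $\pi\colon\bk^{n+1}\to\bk^n$ omit the last coordinate. For $S\subseteq R^{m+n}$ and $b\in R^m$ we write $S(b):=\{x\in R^n:(b,x)\in S\}$.

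We need the classical fact that o-minimal structures lack the independence property; see \cite{ps} or \cite[Chapter 5]{lou}. It concerns $R$ alone and does not involve $V$.

\begin{fact}\label{nip}
For each definable $S\subseteq R^{m+n}$ there is $N\ge1$ such that for all $b_1,\dots,b_N\in R^m$ some $\sigma\subseteq\{1,\dots,N\}$ is not of the form $\{j:x\in S(b_j)\}$ with $x\in R^n$.
\end{fact}

\section{Definable sets in the residue field}

Let $\St_n$ consist of the standard parts of the definable subsets of $R^n$. Let $\B_n$ consist of the finite unions of sets $A\setminus B$ with $A,B\in\St_n$.

\subsection{Approximation by definable sets}

This subsection does not assume $\Si$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[$(1)$] Every definable subset of $\ma$ has an upper bound in $\ma^{>0}$.
\item[$(2)$] Let $Y\subseteq R^n$ be definable. For $x\in V^n$ we have $\st x\in\st Y$ iff $d(x,Y)\in\ma$. The set $\st Y$ is closed.
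\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\ma\ne\{0\}$ because $V\neq R$. A nonempty definable subset of $\ma$ has a supremum $s\in R$. If $s>\ma$, then $s/2$ would be a smaller upper bound. This gives (1).

The equivalence in (2) is immediate. If $\st x\notin\st Y$ and $t:=\min\{1,d(x,Y)\}$, then all points of $\st Y$ have distance at least $\st t>0$ from $\st x$. So $\st Y$ is closed.
\end{proof}

\begin{definition}\label{approx}
Let $U\subseteq\bk^n$, and let $W,Z\subseteq R^n$ be definable. We say that $W$ \emph{approximates $U$ on $Z$} if
$$\st(Z)\cap U\subseteq\st(Z\cap W)\qquad\text{and}\qquad \st(Z)\setminus U\subseteq\st(Z\setminus W).$$
\end{definition}

\begin{lemma}\label{criterion}
Let $U\subseteq\bk^n$ and let $S\subseteq R^{m+n}$ be definable. Suppose that for every finite collection $\cZ$ of definable subsets of $R^n$ there is $b\in R^m$ such that $S(b)$ approximates $U$ on each $Z\in\cZ$. Then $U\in\B_n$.
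\end{lemma}

\begin{proof}
Take $N$ as in Fact~\ref{nip}. Choose $W_j=S(b_j)$ for $j=1,\dots,N$ in turn, so that $W_j$ approximates $U$ on every member of the finite boolean algebra generated by $W_1,\dots,W_{j-1}$. Take $\sigma$ as in Fact~\ref{nip} for $b_1,\dots,b_N$, and put
$$Z_0:=R^n,\qquad Z_j:=\begin{cases}Z_{j-1}\cap W_j&\text{if }j\in\sigma,\\ Z_{j-1}\setminus W_j&\text{if }j\notin\sigma.\end{cases}$$
Then $Z_N=\emptyset$, so the sets $D_j:=\st Z_{j-1}\setminus\st Z_j$ cover $\bk^n$. Since $W_j$ approximates $U$ on $Z_{j-1}$, we have $D_j\cap U=\emptyset$ for $j\in\sigma$, and $D_j\subseteq U$ for $j\notin\sigma$. Hence $U=\bigcup_{j\notin\sigma}D_j$.
\end{proof}

\subsection{Intersections and projections}

{\bf We assume $(R,V)\models\Si$ here and in Section 3.}

\medskip\noindent
Call a definable $X\subseteq R^{1+n}$ \emph{increasing} if $X(r)\subseteq X(s)$ whenever $0<r\le s$. We say that such an $X$ \emph{is stationary at} $\epsilon\in\ma^{>0}$ if $\st X(r)\subseteq\st X(\epsilon)$ for all $r\in\ma^{>0}$. The next lemma removes the boundedness restriction from $\Si$.

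\begin{lemma}\label{stable}
Any finitely many increasing definable sets are stationary at a common $\epsilon\in\ma^{>0}$.
\end{lemma}

\begin{proof}
We can always enlarge $\epsilon$ within $\ma$, so it is enough to consider one set $X\subseteq R^{1+n}$. On both $R^n$ and $\bk^n$, let $\tau(x):=x/(1+|x|)$. This is a bijection onto the open unit ball, with inverse $y\mapsto y/(1-|y|)$. These formulas show that for $x\in R^n$ and $a\in\bk^n$,
$$\st\tau(x)=\tau(a)\iff x\in V^n\text{ and }\st x=a.$$
Thus $\st X(r)=\tau^{-1}\big(\st\tau(X(r))\big)$ for all $r$. Now apply $\Si$ to the set $\{(r,\tau(x)):0<r\le1,\ x\in X(r)\}$.
\end{proof}

\begin{lemma}\label{intersection}
$\B_n$ is a boolean algebra of subsets of $\bk^n$.
\end{lemma}

\begin{proof}
The collection $\St_n$ contains $\emptyset$ and $\bk^n$ and is closed under finite unions. So it suffices to show that it is closed under binary intersections. For definable $X,Y\subseteq R^n$, Lemma~\ref{basic}(2) gives
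$$\st X\cap\st Y=\bigcup_{r\in\ma^{>0}}\st\{x\in X:d(x,Y)\le r\}.$$
By Lemma~\ref{stable} this union equals one of its terms.
\end{proof}

\begin{lemma}\label{projection}
If $X,Y\subseteq R^{n+1}$ are definable, then $\pi(\st X\setminus\st Y)\in\B_n$.
\end{lemma}

\begin{proof}
Put $U:=\pi(\st X\setminus\st Y)$, and define $f\colon X\to[0,1]$ by
$$f(z):=\min\big\{d(z,Y),\ 1/(1+|z|)\big\}.$$
Then $f(z)>\ma$ iff $z\in V^{n+1}$ and $\st z\notin\st Y$. Therefore
\begin{equation}\label{U}
U=\{\st p(z):\ z\in X,\ f(z)>\ma\}.
\end{equation}
We verify the hypothesis of Lemma~\ref{criterion} for the definable family
$$S(r,s):=\{x\in R^n:\ f(z)>s\text{ for some }z\in X\text{ with }|x-p(z)|\le r\}.$$
Let $\cZ$ be a finite collection of definable subsets of $R^n$. By Lemma~\ref{stable}, choose $\epsilon\in\ma^{>0}$ at which the increasing sets $P_Z$ ($Z\in\cZ$) given by
$$P_Z(r):=\{(x,f(z)):\ x\in Z,\ z\in X,\ |x-p(z)|\le r\}$$
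are all stationary. Then choose $\delta\in\ma^{>0}$ at which the increasing sets $Q_Z$ ($Z\in\cZ$) given by
$$Q_Z(s):=Z\setminus S(\epsilon,s)$$
are all stationary. We claim that $W:=S(\epsilon,\delta)$ approximates $U$ on each $Z\in\cZ$. Let $a=\st x$ with $x\in Z\cap V^n$.

Suppose $a\in U$. By \eqref{U} there is $z\in X$ with $\st p(z)=a$ and $f(z)>\ma$. Then $(x,f(z))\in P_Z(r)$ for some $r\in\ma^{>0}$, so $(a,\st f(z))\in\st P_Z(\epsilon)$. This gives $x'\in Z\cap V^n$ and $z'\in X$ with
$$\st x'=a,\qquad |x'-p(z')|\le\epsilon,\qquad \st f(z')=\st f(z)>0.$$
In particular $f(z')>\delta$, so $x'\in W$. Thus $a\in\st(Z\cap W)$.

Suppose $a\notin U$. By \eqref{U}, the definable set $\{f(z):z\in X,\ |x-p(z)|\le\epsilon\}$ is contained in $\ma$. It has an upper bound $s\in\ma^{>0}$ by Lemma~\ref{basic}(1). Then $x\in Q_Z(s)$, so $a\in\st Q_Z(\delta)=\st(Z\setminus W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
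The members of $\B_n$ are clearly definable in $\kind$. For the converse, note that the sequence $(\B_n)$ is closed under permuting coordinates and under taking products with $\bk$. It is closed under boolean operations by Lemma~\ref{intersection}, and under projections by Lemma~\ref{projection}. It contains all standard parts of definable sets. Among these are the singletons, the relations $=$ and $\le$, and the graphs of addition and multiplication of $\bk$. By induction on formulas, it contains every set definable in $\kind$.

Finally, $R$ is o-minimal, so each set in $\St_1$ is a finite union of points and intervals with endpoints in $\bk\cup\{\pm\infty\}$. The same then holds for each set in $\B_1$.
\end{proof}

\noindent{\bf Remark.}
Only the last paragraph uses the full strength of o-minimality. The equality $\Def^n(\kind)=\B_n$ thus follows from $\Si$ for every definably complete expansion $R$ of an ordered field that lacks the independence property.

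\section{Closed sets and good cells}

\subsection{Closed sets}

\begin{proposition}[\cite{jalou}]\label{closed}
The closed subsets of $\bk^n$ that are definable in $\kind$ are exactly the members of $\St_n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(2) and Theorem~\ref{main}, it suffices to show that $\cl(D)\in\St_n$ for $D=\st X\setminus\st Y$, where $X,Y\subseteq R^n$ are definable. Put
$$X_s:=\{z\in X:d(z,Y)>s\},\qquad H(s):=\{(x,t)\in R^{n+1}:t\le d(x,X_s)\}.$$
Then $H$ is increasing, so it is stationary at some $\epsilon\in\ma^{>0}$. The closed set $\st X_\epsilon$ contains $D$, hence contains $\cl(D)$. For the reverse inclusion, let $x\in V^n$ with $a:=\st x\notin\cl(D)$. Take $t\in V$ with $t>\ma$ such that $|a-b|>\st t$ for all $b\in D$. Every $z\in X$ with $|x-z|\le t$ has $\st z\notin D$, and so $d(z,Y)\in\ma$. Let $s\in\ma^{>0}$ bound these distances. Then $(x,t)\in H(s)$, so some $(x',t')\in H(\epsilon)$ has standard part $(a,\st t)$. Now $d(x',X_\epsilon)\ge t'>\ma$, and therefore $a\notin\st X_\epsilon$.
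\end{proof}

\subsection{Good cell decomposition}

We recall the terminology of \cite{source}. Let $C\subseteq\bk^n$. A definable function $f$ \emph{induces} $g\colon C\to\bk$ if $f$ is defined and continuous on $C^h$, with $f(x)\in V$ and $\st f(x)=g(\st x)$ for all $x\in C^h$. \emph{Good cells} in $\bk^n$ are built by the usual recursion for cells, except that all functions used must be induced by definable functions. A \emph{good decomposition} is a decomposition into good cells.

The proof of the next lemma adapts Hausdorff's formula for the Tietze extension.

\begin{lemma}\label{lift}
Every continuous $\kind$-definable function $g\colon C\to\bk$, with $C\subseteq\bk^n$ nonempty, is induced by a definable function.
\end{lemma}

\begin{proof}
If $f$ induces $\tau\circ g$, then $\tau^{-1}\circ f$, defined where $|f|<1$, induces $g$. So we may assume $|g|<1$. Proposition~\ref{closed} gives a definable $G\subseteq R^n\times[-2,2]$ with $\st G=\cl(\Gamma g)$. As $g$ is continuous, $\st G\cap(C\times\bk)=\Gamma g$. Fix $\eta\in\ma^{>0}$, and for $x\in R^n$ set
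$$\lambda(x):=\sqrt{\eta+d(x,p(G))},\qquad f(x):=\inf_{(z,y)\in G}\Big(y+\frac{|x-z|}{\lambda(x)}\Big).$$
The function $(x,\lambda)\mapsto\inf_{(z,y)\in G}(\lambda y+|x-z|)$ is Lipschitz, so $f$ is continuous.

Let $x\in C^h$ and $a:=\st x$. Then $\lambda(x)\in\ma$. For $(z,y)\in G$, either $|x-z|\in\ma$, in which case $\st y=g(a)$, or else $|x-z|/\lambda(x)>V$. Hence $f(x)\ge c$ for every $c\in V$ with $\st c<g(a)$. On the other hand, some $(z,y)\in G$ has $|x-z|<\lambda(x)^2$, and then $f(x)\le y+\lambda(x)$ with $\st y=g(a)$. Thus $f(x)\in V$ and $\st f(x)=g(a)$.
\end{proof}

The following lemma is needed only for part (2) of Theorem~\ref{good}. It is a form of the $V$-box lemma of \cite{source}, with a condensed version of the argument given there.

\begin{lemma}\label{box}
If a definable $E\subseteq R^n$ has empty interior, then so does $\st E$.
\end{lemma}

\begin{proof}
Call a box $\prod_i(a_i,b_i)$ \emph{thick} if $a_i,b_i\in V$ and $b_i-a_i>\ma$ for all $i$. We claim that for any definable $A\subseteq R^n$, every thick box has a thick subbox that is contained in $A$ or disjoint from $A$.

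We use induction on $n$, the case $n=0$ being trivial. The sets with the claimed property form a boolean algebra. So by cell decomposition, in $R^{n+1}$ we need only treat $D\times R$ and the parts of $D\times R$ below and above the graph of a definable $h\colon D\to R$. Let $B\times(a,b)$ be thick and $c:=(a+b)/2$. Inductively, shrink $B$ so that each of $D$ and $\{x\in D:h(x)\ge c\}$ contains $B$ or is disjoint from it. Then $B\times(a,c)$ or $B\times(c,b)$ works. This proves the claim.

If $\st E$ had interior, there would be a thick box $B$ with $\st B\subseteq\st E$. By the claim we could take $B$ disjoint from $E$. But then the standard part of the center of $B$ would not be in $\st E$.
\end{proof}

\begin{theorem}[Good cell decomposition \cite{source}]\label{good}
Let $I(\bk):=\st I$.
\begin{enumerate}
\item[$(1)$] For definable $X_1,\dots,X_m\subseteq R^n$, some good decomposition of $\bk^n$ partitions every $\st X_i$. The same holds with $I^n$ and $I(\bk)^n$ in place of $R^n$ and $\bk^n$.
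\item[$(2)$] Let $X\subseteq I^n$ and $f\colon X\to I$ be definable. There is a good decomposition of $I(\bk)^n$ such that for each of its open cells $C$, either $\st(\Gamma f)$ is disjoint from $C\times\bk$, or $f$ induces a function $C\to I(\bk)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lift}, every cell of the o-minimal structure $\kind$ is good. So (1) follows from ordinary cell decomposition in $\kind$.

For (2), take a decomposition of $R^n$ that partitions $X$, with $f$ continuous on each cell in $X$. Let $E$ be the union of its non-open cells. By Lemma~\ref{box}, $\st E$ and $\st(\Gamma f)$ have empty interior. Hence so does the $\kind$-definable set $F$ of points of $\bk^n$ over which $\st(\Gamma f)$ has infinite fiber. Take a good decomposition of $I(\bk)^n$ that partitions $\st X$, $F$ and $I(\bk)^n\cap\st E$, and let $C$ be one of its open cells. Then $C$ is disjoint from $F$ and from $\st E$.

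If $C\cap\st X=\emptyset$, the first alternative holds. Otherwise $C\subseteq\st X$. For $a\in C$, the convex set $M:=\st^{-1}(a)$ meets $X$ and avoids $E$. Segments are definably connected, so $M$ lies in a single open cell contained in $X$. Thus $f$ is defined and continuous on $C^h$, and $f(M)$ is convex. The fiber $\st f(M)$ of $\st(\Gamma f)$ over $a$ is then convex, finite and nonempty, so it is a single point. Hence $f$ induces a function on $C$.
\end{proof}

\section{Traces}

{\bf In this section $R$ is $\omega$-saturated and $V$ is the convex hull $\cO$ of $\mathbb{Q}$ in $R$.} We identify $\bk$ with $\R$.

\medskip\noindent
A \emph{trace} is a set $Y\cap R^n$, where $Y$ is definable with parameters in an elementary extension of $R$. Convex subsets of $R$, such as $\cO$ and $\ma$, are traces. Like \cite{source}, we rely here on the theorem of Baisalov and Poizat \cite{bp}: every set definable in the expansion of $R$ by all traces is itself a trace.

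\begin{theorem}[\cite{source}]\label{traces}
For $U\subseteq\R^n$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $U$ is definable in $\Rind$;
\item[$(2)$] $U=\st X$ for some $X\subseteq R^n$ definable in $(R,\cO)$;
\item[$(3)$] $U=\st X$ for some trace $X\subseteq R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\st$ interprets $\Rind$ in $(R,\cO)$, so (1) implies (2) with $X=U^h$. By \cite{bp}, (2) implies (3).

Assume (3). The set $U^h=\{x\in\cO^n:|x-y|\in\ma\text{ for some }y\in X\}$ is a trace by \cite{bp}. Write $U^h=\{x\in R^n:R'\models\phi(c,x)\}$, where $R'\succeq R$, $c\in(R')^m$, and $\phi$ has no parameters. Let $S\subseteq R^{m+n}$ be defined by $\phi$ in $R$. We apply Lemma~\ref{criterion} to $U$ and $S$.

Let $\cZ$ be a finite collection of subsets of $R^n$, all definable over a finite tuple $e$ from $R$. By saturation, choose $b\in R^m$ with the same type over $e$ as $c$. Let $Z\in\cZ$, $x\in Z\cap\cO^n$ and $a:=\st x$. Every open box with rational endpoints around $a$ contains $x$ when it is interpreted in $R$. If $a\in U$, then $R'\models\phi(c,x)$, so by the choice of $b$ each such box meets $Z\cap S(b)$. As $\st(Z\cap S(b))$ is closed, it contains $a$. If $a\notin U$, the same argument with $\neg\phi$ gives $a\in\st(Z\setminus S(b))$. Thus $S(b)$ approximates $U$ on $Z$. Hence $U\in\B_n$, and (1) holds.
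\end{proof}

\section{Open problems}

We leave two questions about the reach of the method.

\begin{enumerate}
\item By \cite{ax}, the case $n=1$ of $\Si$ implies the whole scheme. Does this implication have a proof as short as the one in Section~2?
\item Ealy and Ma\v{r}\'{i}kov\'{a} \cite{em} proved that whenever $\kind$ is o-minimal, it defines the standard part of every set definable in $(R,V)$. Can this be obtained by checking the hypothesis of Lemma~\ref{criterion} directly?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ag} P.~And\'{u}jar Guerrero, \emph{NTP$_2$ topological structures}, arXiv:2604.24522.

\bibitem{bp} Y.~Baisalov and B.~Poizat, \emph{Paires de structures o-minimales}, J. Symbolic Logic 63 (1998), 570--578.

\bibitem{chd} G.~Cherlin and M.~Dickmann, \emph{Real closed rings II. Model theory}, Ann. Pure Appl. Logic 25 (1983), 213--231.

\bibitem{cs} A.~Chernikov and P.~Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013); arXiv:1007.4468.

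\bibitem{tconvex} L.~van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symbolic Logic 62 (1997), 14--34.

\bibitem{lou} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{tconv} L.~van den Dries and A.~Lewenberg, \emph{$T$-convexity and tame extensions}, J. Symbolic Logic 60 (1995), 74--102.

\bibitem{jalou} L.~van den Dries and J.~Ma\v{r}\'{i}kov\'{a}, \emph{Triangulation in o-minimal fields with standard part map}, Fund. Math. 209 (2010), 133--155.

\bibitem{em} C.~Ealy and J.~Ma\v{r}\'{i}kov\'{a}, \emph{Model completeness of o-minimal fields with convex valuations}, J. Symbolic Logic 80 (2015); arXiv:1211.6755.

\bibitem{hp} E.~Hrushovski and A.~Pillay, \emph{On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011); arXiv:0710.2330.

\bibitem{st} J.~Ma\v{r}\'{i}kov\'{a}, \emph{The structure on the real field generated by the standard part map on an o-minimal expansion of a real closed field}, Israel J. Math. 171 (2009); arXiv:0706.0182.

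\bibitem{source} J.~Ma\v{r}\'{i}kov\'{a}, \emph{O-minimal fields with standard part map}, Fund. Math. 209 (2010); arXiv:0901.2337.

\bibitem{ax} J.~Ma\v{r}\'{i}kov\'{a}, \emph{O-minimal residue fields of o-minimal fields}, arXiv:1001.1575.

\bibitem{ps} A.~Pillay and C.~Steinhorn, \emph{Definable sets in ordered structures I}, Trans. Amer. Math. Soc. 295 (1986), 565--592.

\bibitem{wa} E.~Walsberg, \emph{Externally definable quotients and NIP expansions of the real ordered additive group}, arXiv:1910.10572.

\end{thebibliography}

\end{document}
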